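# Nonlinear Weak Stage Order: DIRK Schemes of Every Order without Order Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonally implicit Runge-Kutta (DIRK) schemes lose accuracy on stiff problems because their stage order is at most two. Weak stage order and its semilinear refinement repair this when the stiff term is a constant linear operator. This paper treats stiff terms that are nonlinear and time-dependent, in a class that includes singular perturbation problems and quasilinear diffusion with time-dependent boundary data. We give necessary and sufficient conditions for the local error to have a prescribed order uniformly in the stiffness. For every $p$ we construct an L-stable singly diagonally implicit scheme that converges uniformly with order $p$. We also prove a matching barrier: the least number of stages of a DIRK scheme with positive diagonal and uniform order $p$ is $p^2/2+\mathcal O(p)$.

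## 1. Introduction

On stiff problems, the convergence rate of a Runge-Kutta (RK) method is often set by its stage order, which can be far below its classical order. This *order reduction* is most severe for DIRK schemes. The *weak stage order* (WSO) conditions remove it for linear problems with a constant operator, and Biswas, Ketcheson, Seibold and Shirokoff [4] described these conditions by invariant subspaces. The theory has since been extended to a constant stiff operator plus a non-stiff nonlinearity [19, 20].

In many applications the stiff term itself depends on time or on the solution. General high-order convergence results for such problems have required high stage order, and therefore fully implicit schemes. We show that DIRK schemes can reach every order on these problems, and we determine to leading order how many stages they need.

### 1.1. The Nonlinear Weak Stage Order Conditions

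An $s$-stage RK scheme $(A,\vec b)$ with step size $h$ approximates $u'=f(t,u)$ at $t_n=nh$ by

$$
Y_i=u_n+h\sum_{j=1}^s a_{ij}f(t_n+c_jh,Y_j),\qquad
u_{n+1}=u_n+h\sum_{j=1}^s b_jf(t_n+c_jh,Y_j). \tag{1.1}
$$

Here $\vec c=A\vec e$ and $\vec e=(1,\dots,1)^T$. Let $C=\operatorname{diag}(\vec c)$. Powers of vectors and the product $\odot$ are taken componentwise. The stage order residuals are

$$
\vec\tau^{(k)}=A\vec c^{\,k-1}-\tfrac1k\vec c^{\,k}.
$$

**Definition 1.1.** (Nonlinear WSO) Set $N_0=N_1=\{0\}$. For $d\ge2$, let $N_d$ be the smallest $A$-invariant subspace of $\mathbb R^s$ that contains

- (a) $\vec\tau^{(d)}$ and $N_{d-1}$;
- (b) $CN_{d-1}$;
- (c) all $\vec v\odot\vec w$ with $\vec v\in N_i$, $\vec w\in N_j$, $i,j\ge2$ and $i+j=d$.

The scheme has *nonlinear WSO at least $q$* if $\vec b\perp N_q$.

Rule (a) alone produces the spaces $K_d$ of [4], and WSO at least $q$ means $\vec b\perp K_q$. Rules (a) and (b) produce intermediate spaces $T_d$, which correspond to linear problems with time-dependent operators. Thus $K_d\subseteq T_d\subseteq N_d$. For a scheme of stage order $q$ one has $N_q=\{0\}$.

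### 1.2. Contribution of this Work

The main results, stated in §3, are the following.

1. Nonlinear WSO and the quadrature conditions characterize the stiffness-independent order of the local error. For L-stable schemes they give global error bounds.
2. These conditions can be met at every order by L-stable DIRK schemes with a constant diagonal.
3. Every DIRK scheme that meets them needs quadratically many stages. For invertible $A$, the lower bound matches the construction to leading order.

The problem class is defined in §2. The barrier is proved in §3, the characterization in §4, and existence in §5. In §6 we verify the hypotheses for concrete equations and give a scheme that attains the barrier.

## 2. Relevance of Nonlinear Weak Stage Order

This section fixes notation (§2.1), describes the stiff problems under study (§2.2), and reviews earlier work (§2.3).

### 2.1. Fundamentals and Notation

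A scheme is a DIRK if $A$ is lower triangular, and an SDIRK if its diagonal is also constant. It is *stiffly accurate* if $u_{n+1}=Y_s$. Its stability function is

$$
R(z)=1+z\vec b^{\,T}(I-zA)^{-1}\vec e .
$$

The scheme is A-stable if $|R(z)|\le1$ for $\operatorname{Re}z\le0$, and L-stable if also $R(\infty)=0$. Condition $B(q)$ means $\vec b^{\,T}\vec c^{\,k-1}=1/k$ for $1\le k\le q$. We write $\Pi_d$ for the polynomials of degree at most $d$.

We use two classical results.

**Theorem 2.1.** (Nørsett and Wolfbrandt [17]) *If a rational function $P/D=e^z+\mathcal O(z^{p+1})$ has only real poles, then $p\le\deg P+1$.*

**Theorem 2.2.** (von Neumann; cf. [10, §IV.11]) *If $L$ is maximal dissipative in a Hilbert space and $R$ is rational and bounded on $\operatorname{Re}z\le0$, then $\|R(L)\|\le\sup_{\operatorname{Re}z\le0}|R(z)|$.*

### 2.2. A Class of Nonlinear Stiff Problems

Let $u'=f(t,u)$ be posed in a real Banach space $X$. The domain of $f(t,\cdot)$ may depend on $t$ through boundary data. Let $\phi$ be a solution on an interval $\mathcal I$ that contains $[0,t_f]$ and all stage times, and take $u_0=\phi(0)$.

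We place no bounds on the derivatives of $f$. Instead we ask that the *backward Euler step* be smooth near $\phi$.

**Definition 2.3.** Let $M\ge\max\{1,t_f\}$. The problem is *$(q,M)$-regular* if the following hold on $\mathcal I$.

**(R1)** $\phi\in C^{q+1}$, and $\|\phi^{(k)}\|\le M$ for $1\le k\le q+1$.

**(R2)** For $0<h\le1/M$ and $\|w\|\le1/M$, the equation

$$
Y-hf(t,Y)=\phi(t)-h\phi'(t)+w
$$

has a solution $Y=\phi(t)+S_h(t,w)$ with $S_h(t,0)=0$. The map $S_h$ is $C^{q+1}$ in $(t,w)$, and its derivatives of orders $1,\dots,q+1$ are bounded by $M$.

**(R3)** $\partial_wS_h(t,0)=(I-hL(t))^{-1}$ for closed operators $L(t)$, the linearizations of $f$ along $\phi$. These satisfy one of two conditions.

- **(D)** (Dissipative case) There are Hilbert norms with $M^{-1}\|v\|\le\|v\|_t\le M\|v\|$ and $\|v\|_{t'}\le(1+M|t-t'|)\|v\|_t$, for which $\langle L(t)v,v\rangle_t\le M\|v\|_t^2$.
- **(P)** (Parabolic case) $\|(\lambda-L(t))^{-1}\|\le M/|\lambda|$ whenever $|\lambda|\ge M$ and $|\arg\lambda|\le\pi/2+1/M$.

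For linear problems, (R2) is a smoothness condition on the resolvent, of the kind used by Kato and Tanabe [13].

The basic examples are nonlinear versions of the Prothero-Robinson equation. A *model problem* is a finite-dimensional system

$$
u'=\phi'(t)+\varepsilon^{-1}g\big(t,u-\phi(t)\big),\qquad 0<\varepsilon\le1, \tag{2.1}
$$

where $\phi$ and $g=g(t,E)$ are polynomial, $g(t,0)=0$, and $\langle\partial_Eg(t,0)v,v\rangle\le-|v|^2$ for $t\in[-1,2]$. We take $t_f=1$. By Example 6.1, each model problem is $(q,M)$-regular with $M$ independent of $\varepsilon$.

### 2.3. Prior Work on Avoiding Order Reduction

For constant linear operators, conditions of WSO type go back to Scholz [21] and Ostermann and Roche [18]. DIRK schemes with WSO up to five appear in [3, 14]. The known stage bounds are linear in the order $p$ and the WSO $q$: about $p+q/2$ for DIRK schemes [4], and $p+q-1$ for explicit schemes [2].

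The closest work is the semilinear theory of Roberts, Shirokoff, Biswas and Seibold [20]. It treats $u'=Lu+g(u)$ with constant $L$ and non-stiff $g$, and it has produced DIRK schemes of orders four and five [19]. Our error expansion follows theirs and Albrecht's [1] in working with stage residuals. The resulting conditions are stronger than the semilinear ones. For example, $\vec b^{\,T}A^iCA^j\vec\tau^{(2)}=0$ is a fourth-order condition in [19] and a third-order condition here.

For nonlinear stiff terms, the standard error bounds are tied to the stage order. This is the case for dissipative problems [7], singular perturbation problems [9], quasilinear parabolic equations [15] and deferred correction [5]. Conditions that improve on the stage order for particular model equations or differential-algebraic equations were studied by Skvortsov [22, 23] and by Cameron, Palmroth and Piché [8].

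Our construction uses the Laguerre structure of singly implicit methods [6] and the idea of iterating an implicit method with diagonally implicit stages [12].

## 3. Main Results and Bounds via Nested Invariant Subspaces

The following theorems are the main results. The stage values are always the locally unique ones constructed in §4.1.

**Theorem 3.1.** (Main Result: Order Conditions) *Let $q\ge2$, and let all eigenvalues of $A$ have positive real part. The following are equivalent.*

1. *The scheme satisfies $B(q)$ and has nonlinear WSO at least $q$.*
2. *For every $M$ there are $h_0,M'>0$ such that, on every $(q,M)$-regular problem, a step of size $h\le h_0$ from the exact solution has error at most $M'h^{q+1}$.*

*If these hold and the scheme is L-stable, then on every $(q,M)$-regular problem*

$$
\|u_n-\phi(t_n)\|\le M''h^q\qquad(h\le h_1,\ t_n\le t_f),
$$

*where $h_1,M''>0$ depend only on $M$, $q$ and the scheme. In case (D), A-stability suffices.*

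Smooth non-stiff problems are regular, so condition (1) implies classical order at least $q$.

**Theorem 3.2.** (Main Result: Existence) *Let $q\ge2$ and $0<\gamma\le1$. Let*

$$
R(z)=\frac{P(z)}{(1-\gamma z)^\nu}=e^z+\mathcal O(z^{q+1}),
$$

*where $P$ is real and $\deg P<\nu$. Then there is a stiffly accurate SDIRK scheme with diagonal $\gamma$, abscissas in $[0,1]$ and stability function $R$, which satisfies $B(q)$, has nonlinear WSO at least $q$, and has*

$$
s\le\tfrac12q(q+1)+3q+\nu .
$$

*For every $q$, one can choose $\gamma$ and $R$ so that the scheme is L-stable and $\nu=\mathcal O(q)$.*

**Theorem 3.3.** (Main Result: Barrier) *Let a DIRK scheme satisfy $R(z)=e^z+\mathcal O(z^{p+1})$ and $\vec b\perp T_q$, where $1\le q\le p$. Let $\kappa$ be the number of zeros on the diagonal of $A$. Put $\sigma=1$ if $\kappa=0$ and the scheme is stiffly accurate, and $\sigma=0$ otherwise. Then*

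$$
s\ \ge\ p-1+\sigma+\max\left\{\binom{q-\kappa}{2},\ \Big\lfloor\frac{(q-1)^2}{4}\Big\rfloor\right\},
$$

*where the binomial coefficient is read as zero if $q-\kappa<2$.*

**Corollary 3.4.** *For $p\ge2$, let $s_*(p)$ be the least number of stages of a DIRK scheme with positive diagonal that, for every $M$, converges with order $p$ uniformly on the $(p,M)$-regular problems. Then*

$$
\tfrac12p(p-1)\ \le\ s_*(p)\ \le\ \tfrac12p^2+\mathcal O(p).
$$

*Proof.* Theorems 3.1 and 3.2 give the upper bound. Conversely, a scheme of uniform order $p$ has error $\mathcal O(h^p)$ after one step on each model problem. Lemma 4.2 below then gives $\vec b\perp T_{p-1}$. Convergence with order $p$ on $u'=-u$ gives $R(z)=e^z+\mathcal O(z^{p+1})$. Theorem 3.3 yields $s\ge p-1+\binom{p-1}{2}=\binom p2$. ∎

**Remark 3.5.** The barrier involves only $T_q$. By Lemma 4.2, it therefore applies already to *linear* problems with time-dependent operators. It also covers explicit schemes. ♠

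The rest of this section proves Theorem 3.3 under its hypotheses. The idea is that integration $A$ and multiplication by time $C$ satisfy $CA-AC=A^2$. For a DIRK scheme with $\kappa=0$, the defect

$$
G:=CA-AC-A^2
$$

is instead *invertible*, because it is lower triangular with diagonal entries $-a_{ii}^2$. Step 1 shows that $G$ maps a large space into $T_{d+1}$. Step 2 computes the dimension of that space. Step 3 handles explicit stages.

### 3.1. (Step 1) The Commutator Defect

Define

$$
U_d:=T_d+\operatorname{span}\{\vec e,A\vec e,\dots,A^{d-1}\vec e\}.
$$

Let $\mathcal D$ be the linear map on polynomials with $\mathcal Dx^k=(k+1)x^{k+1}$.

**Lemma 3.6.** *If $P\in\Pi_d$, then $CP(A)\vec e\equiv(\mathcal DP)(A)\vec e$ modulo $T_{d+1}$. Moreover, $GU_d\subseteq T_{d+1}$.*

*Proof.* For $k\ge1$,

$$
A^k\vec e-\frac{\vec c^{\,k}}{k!}=A\Big(A^{k-1}\vec e-\frac{\vec c^{\,k-1}}{(k-1)!}\Big)+\frac{\vec\tau^{(k)}}{(k-1)!}.
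$$

By induction, $A^k\vec e\equiv\vec c^{\,k}/k!$ modulo $T_k$. Hence, modulo $T_{k+1}$,

$$
CA^k\vec e\equiv\vec c^{\,k+1}/k!\equiv(k+1)A^{k+1}\vec e .
$$

This proves the first claim. It follows that, modulo $T_{k+2}$,

$$
GA^k\vec e\equiv\big((k+2)-(k+1)-1\big)A^{k+2}\vec e=0 .
$$

Finally, $GT_d\subseteq T_{d+1}$ by the definition of $T_{d+1}$. ∎

### 3.2. (Step 2) The Dimension of $U_d$

The next argument is that of [4, §3.2], applied to $\mathbb R^s/T_q$.

**Lemma 3.7.** *The vectors $A^k\vec e$ with $0\le k<p-1+\sigma$ are linearly independent modulo $T_q$. Consequently,*

$$
s\ge\dim T_q+p-1+\sigma,\qquad \dim U_d=\dim T_d+d\quad(d\le q-1). \tag{3.1}
$$

*Proof.* Suppose $P(A)\vec e\in T_q$ for a nonzero $P$ of degree $k$. Then $\vec b^{\,T}A^jP(A)\vec e=0$ for all $j\ge0$. With $D(z)=z^kP(1/z)$, the series $D(z)\sum_j z^j\,\vec b^{\,T}A^j\vec e$ is therefore a polynomial of degree less than $k$.

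Thus the numerator and denominator of $R$ have degree at most $k$. If $\sigma=1$, then $R(\infty)=0$, so the numerator has degree at most $k-1$. The poles of $R$ are real, and Theorem 2.1 gives $p\le k+1-\sigma$. ∎

Since $\dim\ker G\le\kappa$, Lemmas 3.6 and 3.7 give

$$
\dim T_{d+1}-\dim T_d\ \ge\ \max\{d-\kappa,0\}\qquad(1\le d\le q-1). \tag{3.2}
$$

### 3.3. (Step 3) Schemes with Explicit Stages

**Lemma 3.8.** *For $1\le d\le q-1$, we have $\dim T_{d+1}-\dim T_d\ge\lfloor d/2\rfloor$.*

*Proof.* For a subspace $V$, let $\Lambda(V)$ be the set of positions that occur as the first nonzero entry of a vector in $V$. Then $|\Lambda(V)|=\dim V$. By (3.1), the set $\Lambda(U_d)\setminus\Lambda(T_d)$ has $d$ elements.

We claim that if $i<j$ are consecutive elements of this set, then $[i,j]$ meets $\Lambda(T_{d+1})\setminus\Lambda(T_d)$. Applying the claim to $\lfloor d/2\rfloor$ disjoint pairs proves the lemma.

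Suppose the claim fails. Truncate all vectors, matrices and subspaces to the first $j$ coordinates. Lemma 3.6 remains valid, because $A$ and $C$ are lower triangular. Let $H\subseteq\mathbb R^j$ consist of the vectors whose first $i-1$ entries vanish. By assumption,

$$
T_*:=T_d\cap H=T_{d+1}\cap H .
$$

Hence $T_*$ is invariant under both $A$ and $C$, and $G(U_d\cap H)\subseteq T_*$. All vectors of $T_*$ have zero $i$th entry. The quotient $(U_d\cap H)/T_*$ has dimension two, and it contains the nonzero class of the unit vector $\vec e_j$.

The polynomials $P$ with $P(A)\vec e\in T_d+H$ form an ideal. Let $P_0$ generate it, and choose $\vec v\in H$ with $\vec v\equiv P_0(A)\vec e$ modulo $T_d$. The quotient above is spanned by the classes of $A^k\vec v$ with $0\le k\le d-1-\deg P_0$. Therefore $\deg P_0\le d-2$, the classes of $\vec v$ and $A\vec v$ form a basis, and $v_i\ne0$.

From $G\vec v\in T_*$ we get $a_{ii}=0$, and from $G\vec e_j\in T_*$ we get $a_{jj}=0$. Thus $A\vec v$ has zero $i$th entry, so its class is a nonzero multiple of the class of $\vec e_j$. This gives

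$$
A\vec v\notin T_*,\qquad A^2\vec v\in T_*,\qquad (C-c_j)A\vec v\in T_* . \tag{3.3}
$$

Let $\mu$ generate the ideal $\{P:P(A)\vec e\in T_{d+1}\}$, and let $m$ be the order of vanishing of $P_0$ at zero. By (3.3) and Lemma 3.6,

$$
\mu\nmid xP_0,\qquad \mu\mid x^2P_0,\qquad \mu\mid\mathcal D(xP_0)-c_jxP_0 .
$$

The first two relations show that $\mu$ vanishes at zero to order exactly $m+2$. So does $\mathcal D(xP_0)$, and the third relation then forces $c_j=0$.

Put $P_1=\mathcal DP_0-(m+1)xP_0$. Then $xP_1=\mathcal D(xP_0)-(m+2)x^2P_0$ is divisible by $\mu$. Also $x^{m+2}$ divides $P_1$. Hence $\mu\mid P_1$, which by Lemma 3.6 means

$$
C\vec v\equiv(m+1)A\vec v\pmod{T_*}.
$$

By (3.3), $C\vec v\notin T_*$ while $C^2\vec v\in T_*$. This is impossible, because $C$ is diagonalizable on $H/T_*$. ∎

*Proof of Theorem 3.3.* Sum over $d=1,\dots,q-1$. Inequality (3.2) gives $\dim T_q\ge\binom{q-\kappa}2$, and Lemma 3.8 gives $\dim T_q\ge\lfloor(q-1)^2/4\rfloor$. Insert these into (3.1). ∎

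## 4. The Error in Terms of the Spaces $N_d$

This section proves Theorem 3.1. In §§4.1–4.3, all constants and step size restrictions depend only on $M$, $q$ and the scheme.

### 4.1. The Stage Equations

Put $\Psi(t,w)=S_h(t,w)-w$. By (R2), the vector $Y=\phi(t)+w+\Psi(t,w)$ satisfies $hf(t,Y)=h\phi'(t)+\Psi(t,w)$. We seek the stages in the form

$$
Y_i=\phi(t_n+c_ih)+W_i+F_i,\qquad F_i=\Psi(t_n+c_ih,W_i).
$$

With $\eta_n=u_n-\phi(t_n)$, the stage equations in (1.1) become

$$
W=\vec e\otimes\eta_n+(A-I)F+\delta,\qquad
\delta=\sum_{k=2}^q\frac{h^k}{(k-1)!}\,\vec\tau^{(k)}\otimes\phi^{(k)}(t_n)+\mathcal O(h^{q+1}). \tag{4.1}
$$

Here $\delta$ is the defect of the exact solution. If $B(q)$ holds, then

$$
\eta_{n+1}=\eta_n+\vec b^{\,T}F+\mathcal O(h^{q+1}). \tag{4.2}
$$

Let $L=L(t_n)$ and $\Omega=(I-hL)^{-1}-I$, and write $F=\Omega W+\Gamma(W)$. By (R2), $\Gamma(0)=0$ and $\Gamma'(W)=\mathcal O(h+\|W\|)$.

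Set $\mathcal M=I-(A-I)\otimes\Omega$, and let $V\subseteq\mathbb R^s$ be $A$-invariant. Triangularizing $A|_V$ over $\mathbb C$ makes $\mathcal M$ block triangular on $V\otimes X$. Its diagonal blocks are $I-(a-1)\Omega$, where $a$ is an eigenvalue of $A$. Their inverses are

$$
a^{-1}I+(1-a^{-1})(I-ahL)^{-1}.
$$

These are uniformly bounded for small $h$, because $\operatorname{Re}a>0$. In case (P) this is the assumed resolvent bound. In case (D) it holds because $L-M$ is maximal dissipative.

Hence $\mathcal M^{-1}$ is uniformly bounded and preserves every such space $V\otimes X$. Equation (4.1) now reads

$$
W=\mathcal M^{-1}\big(\vec e\otimes\eta_n+\delta+(A-I)\Gamma(W)\big). \tag{4.3}
$$

For small $h$ and $\|\eta_n\|\le h$, the right-hand side is a contraction on a ball of fixed small radius. Its fixed point is Lipschitz in $\eta_n$ and satisfies $W=\mathcal O(\|\eta_n\|+h^2)$.

### 4.2. The Local Error

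**Lemma 4.1.** *If $B(q)$ holds, $\vec b\perp N_q$ and $\eta_n=0$, then $\eta_{n+1}=\mathcal O(h^{q+1})$.*

*Proof.* Let $\mathcal E_d$ be the class of quantities of the form

$$
\sum_{k=2}^d h^kv_k+\mathcal O(h^{d+1}),\qquad v_k\in N_k\otimes X,\quad v_k=\mathcal O(1).
$$

The $v_k$ may depend on $h$. The operators $A$, $\Omega$ and $\mathcal M^{-1}$ preserve $\mathcal E_d$, and $\delta\in\mathcal E_d$ for $d\le q$. Also $W\in\mathcal E_1$, since $W=\mathcal O(h^2)$.

Suppose $W\in\mathcal E_{d-1}$ with $2\le d\le q$. Since $\Psi(t,0)=0$, Taylor's theorem gives

$$
\Gamma(W)_i=\sum_{\substack{l\ge0,\ j\ge1\\2\le l+j\le q}}\frac{(c_ih)^l}{l!\,j!}\,\partial_t^l\partial_w^j\Psi(t_n,0)[W_i,\dots,W_i]+\mathcal O(h^{q+1}).
$$

Insert the expansion of $W$. Every term has $l\ge1$ or $j\ge2$, so the $\mathcal O(h^d)$ remainder of $W$ contributes $\mathcal O(h^{d+1})$. Each other contribution is $h^{l+k_1+\dots+k_j}$ times a bounded element of

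$$
\operatorname{span}\,C^l(N_{k_1}\odot\dots\odot N_{k_j})\otimes X\ \subseteq\ N_{l+k_1+\dots+k_j}\otimes X .
$$

Thus $\Gamma(W)\in\mathcal E_d$, and (4.3) gives $W\in\mathcal E_d$.

By induction, $F=\Omega W+\Gamma(W)\in\mathcal E_q$. Hence $\vec b^{\,T}F=\mathcal O(h^{q+1})$, and (4.2) applies. ∎

### 4.3. The Global Error

Assume condition (1) of Theorem 3.1, and let $\|\eta_n\|\le h$. Compare the solution of (4.3) with the solution for $\eta_n=0$. Both are $\mathcal O(h)$, so their values of $\Gamma$ differ by $\mathcal O(h\|\eta_n\|)$. For $\omega=z/(1-z)$ we have the identity

$$
1+\omega\,\vec b^{\,T}\big(I-\omega(A-I)\big)^{-1}\vec e=R(z).
$$

Therefore (4.2) and Lemma 4.1 give

$$
\eta_{n+1}=R_n\eta_n+r_n,\qquad R_n=R(hL(t_n)),\qquad r_n=\mathcal O(h\|\eta_n\|+h^{q+1}). \tag{4.4}
$$

We show that $\eta_n=\mathcal O(h^q)$ as long as the preceding errors are at most $h$. Since $q\ge2$, that proviso then holds by induction for small $h$.

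*Case (D).* A-stability and Theorem 2.2 give

$$
\|R_n\|_{t_n}\le\sup_{\operatorname{Re}z\le hM}|R(z)|\le1+\mathcal O(h).
$$

Thus $\|\eta_{n+1}\|_{t_{n+1}}\le(1+\mathcal O(h))\|\eta_n\|_{t_n}+\mathcal O(h^{q+1})$, and the bound follows.

*Case (P).* We first show that, for $kh\le t_f$,

$$
R_j^k=\mathcal O(1),\qquad R_{j+1}^k-R_j^k=\mathcal O(h). \tag{4.5}
$$

Let $\mathcal R_\lambda$ and $\tilde{\mathcal R}_\lambda$ be the resolvents of $L(t_j)$ and $L(t_{j+1})$. For real $\mu\ge M$, condition (R2) with step size $1/\mu$ gives $\|\mathcal R_\mu-\tilde{\mathcal R}_\mu\|\le Mh/\mu$. Take $\mu=|\lambda|$ in the identity

$$
\mathcal R_\lambda-\tilde{\mathcal R}_\lambda=\big(I+(\mu-\lambda)\mathcal R_\lambda\big)\big(\mathcal R_\mu-\tilde{\mathcal R}_\mu\big)\big(I+(\mu-\lambda)\tilde{\mathcal R}_\lambda\big).
$$

This gives $\mathcal R_\lambda-\tilde{\mathcal R}_\lambda=\mathcal O(h/|\lambda|)$ throughout the region in (P).

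Choose $\alpha>0$ so that $R$ has no pole in $|z|\le2\alpha$, and assume $hM\le\alpha$. For $k\ge1$, put $\varrho=\max\{M,\alpha/(kh)\}$. Since $R(\infty)=0$,

$$
R_j^k=\frac1{2\pi i}\int R(h\lambda)^k\,\mathcal R_\lambda\,d\lambda,
$$

where the path is the suitably oriented boundary of $\{|\lambda|\ge\varrho,\ |\arg\lambda|\le\pi/2+1/M\}$.

On the arc, $|R(h\lambda)|^k\le e^{\mathcal O(kh\varrho)}=\mathcal O(1)$. On the rays, $|R(z)|\le(1+\beta|z|)^{-1}$ for some $\beta>0$. Indeed, $R(z)=1+z+\mathcal O(z^2)$ near zero, $|R|<1$ in the open left half-plane, and $R(z)=\mathcal O(1/z)$ at infinity. Hence $|R(h\lambda)|^k\le(\beta kh|\lambda|)^{-1}$ on the rays. It follows that $\int|R(h\lambda)|^k\,|d\lambda|/|\lambda|=\mathcal O(1)$, which proves (4.5).

Now telescope the vectors $R_j^{n-j}\eta_j$, using (4.4) and $\eta_0=0$:

$$
\eta_n=\sum_{j=0}^{n-1}R_j^{n-j-1}r_j+\sum_{j=0}^{n-2}\big(R_{j+1}^{n-j-1}-R_j^{n-j-1}\big)\eta_{j+1}.
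$$

By (4.5), $\|\eta_n\|=\mathcal O\big(h^q+h\sum_{j<n}\|\eta_j\|\big)$. Gronwall's inequality gives the bound.

### 4.4. Necessity of the Conditions

Apply one step with $h=\varepsilon$ to (2.1). The stage errors $E_i=Y_i-\phi(c_ih)$ satisfy

$$
E_i=\sum_j a_{ij}\,g(c_jh,E_j)+\delta_i. \tag{4.6}
$$

Suppose the eigenvalues of $A$ have nonnegative real part. Then $I-A\otimes\partial_Eg(0,0)$ is invertible, so (4.6) has a unique small solution for small $h$.

**Lemma 4.2.** *If this step has error $\mathcal O(h^{q+1})$ for every model problem, then $B(q)$ holds and $\vec b\perp N_q$. If it does so for every model problem with $g$ linear in $E$, then $B(q)$ holds and $\vec b\perp T_q$.*

*Proof.* Call a polynomial map $g$ with $g(t,0)=0$ *triangular* if its $k$th component depends only on $t$ and the first $k-1$ components of $E$. For triangular $g$ and all large $\lambda$, the map $g-\lambda E$ defines a model problem.

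For this problem, (4.6) is solved one component at a time by inverting $I+\lambda A$. The error of the step is therefore a polynomial in $h$, whose coefficients are rational in $\lambda$ and have no pole at $\lambda=0$. The coefficients of $h^0,\dots,h^q$ vanish for large $\lambda$, and hence also at $\lambda=0$. So the error is $\mathcal O(h^{q+1})$ for every triangular $g$.

Call $\vec v\in\mathbb R^s$ *$d$-attainable* if there are a triangular system and a scalar polynomial $P(t,E)$ with $P(t,0)=0$ such that $P(c_ih,E_i)=h^dv_i$ for all $i$. We have four rules.

- The vector $\vec\tau^{(k)}$ is $k$-attainable: take $g=0$, $\phi=t^k/k$ and $P=E$. The error of this step is $h^k(\vec b^{\,T}\vec c^{\,k-1}-1/k)$, which proves $B(q)$.
- If $\vec v$ is $d$-attainable, then $C\vec v$ is $(d+1)$-attainable: replace $P$ by $tP$.
- If $\vec v$ is $d$-attainable, so is $A\vec v$: append a component with $\phi=0$ and $g=P$. The error of the step in that component is $h^d\,\vec b^{\,T}\vec v$. Hence $\vec b^{\,T}\vec v=0$ if $d\le q$.
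- If $\vec v$ is $d$-attainable and $\vec w$ is $d'$-attainable, then $\vec v\odot\vec w$ is $(d+d')$-attainable: juxtapose the two systems and multiply the polynomials.

By Definition 1.1, $N_q$ is spanned by vectors that are $d$-attainable with $d\le q$. So $\vec b\perp N_q$. The first three rules generate $T_q$ and preserve linearity in $E$, which gives the second statement. ∎

*Proof of Theorem 3.1.* Lemma 4.1 shows that (1) implies (2). Model problems are regular uniformly in $\varepsilon$, so Lemma 4.2 gives the converse. The global bound was proved in §4.3. ∎

**Remark 4.3.** (The bounds in (R2) cannot be dropped) In the second rule above, replace the factor $t$ by $\chi(t/\varepsilon)$, where $\chi$ is smooth and bounded with $\chi(c_i)=c_i$. The resulting linear problems still satisfy (R1) and (D) uniformly in $\varepsilon$, but $C$ no longer costs a power of $h$.

A local error $o(h^2)$ on these problems therefore forces $\vec b\perp V$, where $V$ is the smallest subspace that contains $\vec\tau^{(2)}$ and is invariant under $A$ and $C$. For a DIRK scheme with positive diagonal, $G$ is invertible and preserves $V$, and $G\vec e=-2\vec\tau^{(2)}$. So $\vec e\in V$, contradicting $\vec b^{\,T}\vec e=1$. Thus dissipativity and a smooth solution alone do not allow such schemes a uniform order above two. ♠

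## 5. Construction of SDIRK Schemes of Every Order

By Lemma 4.2, it suffices to build a scheme whose first step has error $\mathcal O(h^{q+1})$ on each model problem with $h=\varepsilon$. We fix such a problem, and constants may now depend on it. The coefficients of the scheme will not.

### 5.1. Stages and the Laguerre Basis

Use the scaled time $x=t/h\in[0,1]$, and put $y(x)=\phi(hx)$. Let $J(x,v)$ be the solution $Y$ of

$$
Y-\gamma hf(xh,Y)=v .
$$

Consider an algorithm that computes $Y_i=J(c_i,v_i)$ in sequence and returns the last value, where each $v_i$ is a fixed affine combination of $u_0,Y_1,\dots,Y_{i-1}$. It is a stiffly accurate SDIRK scheme with diagonal $\gamma$.

All our stages will satisfy $Y_i=y(c_i)+\mathcal O(h^2)$. This implies $\vec c=A\vec e$: for $\phi=t$ and $g=-E$, the stage errors obey $(I+A)E=h(A\vec e-\vec c)$.

The implicit function theorem, applied to $E-\gamma g(t,E)=w$, gives

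$$
J\big(x,\,y(x)-\gamma y'(x)+w\big)=y(x)+w+\Omega(hx)w+\mathcal O(|w|^2). \tag{5.1}
$$

Here $\Omega(t)$ is a smooth matrix function independent of $h$. Denote its Taylor coefficients at zero by $\Omega_j$.

On polynomials, define

$$
\Sigma P=P-\gamma^{-1}\int_0^xP,\qquad \ell_j=\Sigma^j1 .
$$

Then $\ell_j(x)$ is the Laguerre polynomial of degree $j$ evaluated at $x/\gamma$, and $\Sigma$ is the shift in this basis. Let $\pi_l$ be the projection onto $\Pi_l$ that discards the $\ell_j$ with $j>l$. It satisfies $\pi_l\Sigma\pi_l=\pi_l\Sigma$.

### 5.2. Doubling the Order

An *approximation of order $n$* is a vector-valued polynomial $U$ of degree at most $n$ with $U(0)=u_0$ and $U=y+\mathcal O(h^{n+1})$, whose values are fixed affine combinations of $u_0$ and the stages computed so far. We attach to it

$$
V=U-\gamma U',\qquad r(x)=J(x,V(x))-U(x).
$$

One stage gives an approximation of order one, namely $U=u_0+x\,(J(\gamma,u_0)-u_0)/\gamma$.

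**Lemma 5.1.** *Let $2\le m\le n\le2m-1$. From an approximation $U$ of order $m-1$ one obtains an approximation $\tilde U$ of order $n$ with*

$$
(n+1)+\sum_{l=m}^n(l+1)
$$

*further stages, all with abscissas in $[0,1]$. On the test equation $u'=\lambda u$, $u_0=1$, with $z=\lambda h$ and $\omega=\gamma z/(1-\gamma z)$, it satisfies*

$$
\tilde V=\sum_{j=0}^n(-\omega)^j\ell_j,\qquad \tilde r=-(-\omega)^{n+1}\ell_n. \tag{5.2}
$$

*Proof.* **(a) A linear equation for the correction.** Let $y_n$ be the Taylor polynomial of $y$ of degree $n$. Put

$$
F=\gamma(y_n-U)',\qquad W=\Sigma F=V-(y_n-\gamma y_n').
$$

The coefficient of $x^k$ in $W$ is $\mathcal O(h^{\max\{k,m\}})$. We have $y_n+W=U+F$ and $2m\ge n+1$. So for any $w=\mathcal O(h^m)$, (5.1) gives

$$
J(x,V(x)+w)-U(x)-w=F(x)+\Omega(hx)\big(W(x)+w\big)+\mathcal O(h^{n+1}). \tag{5.3}
$$

Use $n+1$ stages to evaluate $r$ at distinct fixed nodes in $[0,1]$. Let $\rho$ be the interpolating polynomial of degree at most $n$. In the polynomial $F+\sum_{j\le n}h^jx^j\Omega_jW$, all coefficients of degree above $n$ are $\mathcal O(h^{n+1})$. Hence (5.3) with $w=0$ gives

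$$
F+\sum_{j=0}^nh^jx^j\,\Omega_j\Sigma F=\rho+\mathcal O(h^{n+1}). \tag{5.4}
$$

Moreover, for $w=\mathcal O(h^m)$, a single stage now computes

$$
\Theta(x,w):=J(x,V(x)+w)-U(x)-w-\rho(x)=\Omega(hx)w+\mathcal O(h^{n+1}). \tag{5.5}
$$

**(b) A triangular substitute.** We cannot solve (5.4) by forward substitution, because multiplication by $x$ is not triangular in the Laguerre basis. We therefore pass to the larger space

$$
\mathcal V=\Pi_m\times\dots\times\Pi_n,
$$

with the Laguerre bases ordered first by block and then by degree. On each $\Pi_l$ choose a diagonal matrix $D_l$. Take the diagonal entries of all these matrices to be pairwise distinct numbers $\xi_i\in[0,1]$. Define

$$
(\hat\Sigma v)_l=\pi_l\Sigma v_l,\qquad
(\hat Cv)_l=D_lv_l+(x-D_l)v_{l-1},\qquad
\iota P=(\pi_lP)_{l=m}^n,
$$

where $v_{m-1}=0$.

The matrix $\hat\Sigma$ is strictly lower triangular, and $\hat\Sigma\iota=\iota\Sigma$. The matrix $\hat C$ is lower triangular with distinct diagonal entries. So $\hat C=Q\operatorname{diag}(\xi_i)Q^{-1}$ for a lower triangular $Q$.

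Since $Q^{-1}\hat\Sigma Q$ is strictly lower triangular, we can compute in sequence

$$
\alpha_i=(Q^{-1}\iota\rho)_i-\Theta\big(\xi_i,\ (Q^{-1}\hat\Sigma Q\alpha)_i\big),\qquad i=1,\dots,\dim\mathcal V .
$$

This takes $\sum_{l=m}^n(l+1)$ stages. By induction, every $\alpha_i$ is $\mathcal O(h^m)$. By (5.5), the vector $\hat F=Q\alpha$ satisfies

$$
\hat F+\sum_{j=0}^nh^j\hat C^j\,\Omega_j\hat\Sigma\hat F=\iota\rho+\mathcal O(h^{n+1}). \tag{5.6}
$$

Using its last block $\hat F_n$, we set

$$
\tilde U=U+\gamma^{-1}\int_0^x\pi_{n-1}\hat F_n .
$$

**(c) Accuracy.** Call $v=(v_l)$ *negligible* if $v_l=\mathcal O(h^{l+1})$ for every $l$. The maps $\hat\Sigma$, $h\hat C$ and $\Omega_j$ preserve this property.

If $l>\max\{k,m\}$, then

$$
(\hat C\iota x^k)_l=D_lx^k+(x-D_l)x^k=(\iota x^{k+1})_l .
$$

So if the coefficient of each $x^k$ in $P$ is $\mathcal O(h^{\max\{k,m\}})$, then $h\hat C\iota P-\iota(hxP)$ is negligible. The polynomial $hxP$ satisfies the same coefficient bounds. By induction, $h^j\hat C^j\iota W-\iota(h^jx^jW)$ is negligible for every $j$.

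Apply $\iota$ to (5.4) and subtract the result from (5.6). This shows that $(I+\mathcal N)(\hat F-\iota F)$ is negligible, where

$$
\mathcal N=\sum_{j=0}^nh^j\hat C^j\Omega_j\hat\Sigma .
$$

The map $\mathcal N$ is strictly lower triangular, hence nilpotent, and it preserves negligibility. Therefore $\hat F-\iota F$ is negligible. In particular $\hat F_n=F+\mathcal O(h^{n+1})$, and so $\tilde U=y_n+\mathcal O(h^{n+1})$.

**(d) The test equation.** Here $J(x,v)=(1+\omega)v$. Put $Z=-\gamma U'$. Then, exactly,

$$
V=1+\Sigma Z,\qquad \rho=r=Z+\omega V,\qquad \Theta(x,w)=\omega w .
$$

The recursion gives $(I+\omega\pi_n\Sigma)\hat F_n=\rho$, and hence $(I+\omega\pi_n\Sigma)(Z-\hat F_n)=-\omega$. Therefore

$$
\tilde Z=\pi_{n-1}(Z-\hat F_n)=\sum_{j<n}(-\omega)^{j+1}\ell_j .
$$

The identities $\tilde V=1+\Sigma\tilde Z$ and $\tilde r=\tilde Z+\omega\tilde V$ now give (5.2). ∎

### 5.3. Prescribing the Stability Function

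*Proof of Theorem 3.2.* Start from the approximation of order one. Apply Lemma 5.1 to the numbers $n=\lfloor q/2^k\rfloor\ge2$ in increasing order, each time with $m=\lfloor n/2\rfloor+1$. The result is an approximation $U$ of order $q$.

These values of $n$ sum to at most $2q-2$, and $n+1\le3n/2$. So the number of stages used is at most

$$
1+\sum_{l=2}^q(l+1)+3(q-1)=\tfrac12q(q+1)+4q-4 .
$$

The generating function of the Laguerre polynomials gives $\sum_{j\ge0}(-\omega)^j\ell_j(1)=(1-\gamma z)e^z$. Also, $(1-\gamma z)R(z)$ is a polynomial in $\omega$ of degree less than $\nu$. By (5.2), on the test equation,

$$
(1-\gamma z)R(z)-V(1)\in\operatorname{span}\{\omega^{q+1},\dots,\omega^{q+\mu}\},\qquad \mu=\max\{\nu-q-1,0\}. \tag{5.7}
$$

Choose $\xi\in[0,1]$ with $\ell_q(\xi)\ne0$. Starting from $w_0=0$, compute

$$
w_j=J\big(\xi,V(\xi)+w_{j-1}\big)-U(\xi)-w_{j-1},\qquad j=1,\dots,\mu .
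$$

On the test equation, $w_j=r(\xi)(1+\omega+\dots+\omega^{j-1})$. By (5.2), these polynomials span the space in (5.7). So there are real $\beta_j$ for which the final stage

$$
u_1=J\Big(1,\ V(1)+\sum_j\beta_jw_j\Big)
$$

equals $R(z)$ on the test equation.

On a model problem, (5.1) gives $w_j=\mathcal O(h^{q+1})$ and $u_1=\phi(h)+\mathcal O(h^{q+1})$. By Lemma 4.2, the scheme satisfies $B(q)$ and $\vec b\perp N_q$.

Theorem 2.1 gives $\nu\ge q$, so this last part uses at most $\nu-q+1$ stages. The bound on $s$ follows. Lemma A.1 supplies an L-stable $R$ with $\nu=\mathcal O(q)$. ∎

**Remark 5.2.** The constant in Lemma A.1 is very large, and we have not tried to reduce it. For $q\le6$ and $q=8$, classical L-stable functions with $\nu=q$ can be used instead [10, §IV.6]. ♠

## 6. Examples

The first three examples verify regularity, so the L-stable schemes of Theorem 3.2 converge on them with full order $q$. The solution is assumed smooth throughout.

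**Example 6.1.** (Singular perturbation problems) Consider

$$
y'=f_1(t,y,z),\qquad \varepsilon z'=f_2(t,y,z),\qquad 0<\varepsilon\le1 .
$$

Assume that the solution, and $f_1,f_2$ in a fixed neighborhood of it, have derivatives bounded independently of $\varepsilon$. Assume also that $\langle\partial_zf_2\,v,v\rangle\le-|v|^2$ along the solution.

Put $\vartheta=h/(h+\varepsilon)$, and multiply the second backward Euler equation by $1-\vartheta$. The resulting system has uniformly bounded derivatives. Up to $\mathcal O(h)$, its Jacobian is block triangular with diagonal blocks $I$ and $(1-\vartheta)I-\vartheta\,\partial_zf_2$. Both blocks have inverses of norm at most one, so the implicit function theorem gives (R2).

In the coordinates $\big(\delta y,\ \delta z+(\partial_zf_2)^{-1}\partial_yf_2\,\delta y\big)$, the operator $L(t)$ equals $\operatorname{diag}(0,\partial_zf_2/\varepsilon)+\mathcal O(1)$. The Euclidean norm of these coordinates gives (D).

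The error is thus $\mathcal O(h^q)$ in both components, uniformly in $\varepsilon$. For a stiffly accurate scheme of order $p$ and stage order one, the classical bound is $\mathcal O(h^p+\varepsilon h)$ [9], which is only of second order when $\varepsilon\approx h$.

**Example 6.2.** (Time-dependent linear operators) A linear initial boundary value problem with a fixed boundary operator and time-dependent data can be written as $u'=L(t)(u-\phi)+\phi'$. Here $L(t)$ carries the homogeneous boundary conditions.

Suppose the $L(t)$ have a common domain and depend smoothly on $t$ as maps from that domain to $X$. Suppose also that they satisfy (P), or (D) with $L(t)-M$ maximal dissipative. Then $S_h(t,w)=(I-hL(t))^{-1}w$. Condition (R2) follows by differentiation, because the operators $hL^{(k)}(t)(I-hL(t))^{-1}$ are uniformly bounded.

In $L^2$, this covers second-order parabolic equations with smooth time-dependent coefficients and Dirichlet data. It also covers $u_t+a(t,x)u_x=r(t,x)$ on an interval, with $a>0$ and inflow data.

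**Example 6.3.** (Quasilinear diffusion in the maximum norm) On a smooth bounded domain $D$ of any dimension, consider

$$
u_t=a(t,x,u)\Delta u+r(t,x,u),
$$

with smooth $a>0$ and $r$. Time-dependent Dirichlet data are imposed on each stage at its stage time. Take $X=C(\overline D)$.

Dividing the backward Euler equation by $a$ gives $\Phi(t,S,w)-h\Delta S=0$ and $S|_{\partial D}=0$. Suppressing $t$ and $x$ in $a$ and $r$,

$$
\Phi=\frac{S-w-h\,[\,a(\phi+S)\Delta\phi+r(\phi+S)-\phi_t\,]}{a(\phi+S)} .
$$

Equivalently, $S-(I-h\Delta)^{-1}(S-\Phi)=0$. This equation is smooth on $X$ near $S=w=0$, uniformly in $h$. Its linearization in $S$ there has the inverse

$$
I+(\alpha-h\Delta)^{-1}(1-\alpha),\qquad \alpha=\partial_S\Phi=1/a+\mathcal O(h).
$$

By the maximum principle this inverse is uniformly bounded, so (R2) holds.

The operator $L(t)$ is $a(t,x,\phi)\Delta$ plus a bounded multiplication operator. Uniformly elliptic second-order operators with smooth coefficients and Dirichlet conditions are sectorial in $C(\overline D)$ [16, §3.1], which gives (P). The error is therefore $\mathcal O(h^q)$ in the maximum norm, with no modification of the boundary data.

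**Example 6.4.** (A scheme attaining the barrier) Consider the stiffly accurate scheme with

$$
A=\frac16\begin{pmatrix}
4&&&&&\\
-2&2&&&&\\
-1&-1&4&&&\\
-\frac9{104}&-\frac{63}{104}&\frac9{13}&3&&\\
\frac{1919}{328}&\frac{185}{328}&\frac{55}{41}&-\frac{195}{41}&2&\\
-783&\frac{306}5&-564&1092&\frac{984}5&3
\end{pmatrix},\qquad
\vec c=\frac16\begin{pmatrix}4\\0\\2\\3\\5\\6\end{pmatrix}.
$$

Direct computation gives

$$
\begin{aligned}
\vec v_1&:=18\,\vec\tau^{(2)}=\big(4,-4,1,\tfrac{36}{13},\tfrac{191}{41},0\big)^T,\\
\vec v_2&:=3C\vec v_1=\big(8,0,1,\tfrac{54}{13},\tfrac{955}{82},0\big)^T,\\
\vec v_3&:=81\,\vec\tau^{(3)}=\big(16,-12,-1,\tfrac{189}{26},\tfrac{3967}{164},0\big)^T,
\end{aligned}
$$

and

$$
3A\vec v_1=2\vec v_1,\qquad
27A\vec v_2=-12\vec v_1+4\vec v_2+10\vec v_3,\qquad
27A\vec v_3=-6\vec v_1-7\vec v_2+23\vec v_3 .
$$

Thus $N_3=\operatorname{span}\{\vec v_1,\vec v_2,\vec v_3\}$. The last entries of these vectors vanish, which gives both $B(3)$ and $\vec b\perp N_3$.

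The eigenvalues of $A$ on $\mathbb R^6/N_3$ are $\frac12,\frac12,\frac13$. Together with $R(\infty)=0$ and the order conditions, they determine

$$
R(z)=\frac{1-z/3-z^2/4}{(1-z/2)^2(1-z/3)},\qquad
|R(iy)|^2=\frac{(1+y^2/4)^2+y^2/9}{(1+y^2/4)^2(1+y^2/9)}\le1 .
$$

The scheme is therefore L-stable and has uniform order three. It attains the bound in Theorem 3.3 for $p=q=3$ and $\sigma=1$. Its coefficients have not been optimized.

**Remark 6.5.** For stiffly accurate DIRK schemes with invertible $A$ and $p=q=3,4,5$, Theorem 3.3 requires at least $6$, $10$ and $15$ stages. The schemes with $(s,p,q)=(4,3,3)$, $(7,4,4)$ and $(12,5,5)$ in [3, 14] therefore cannot keep a uniform local error $\mathcal O(h^{q+1})$ once the operator depends on time. ♠

## 7. Conclusions and Outlook

On stiff problems whose backward Euler step is smooth, low stage order does not limit the order of a DIRK scheme. The local error is governed by the nested spaces $N_d$, and uniform order $p$ is attainable for every $p$. With a positive diagonal, the least number of stages is $p^2/2+\mathcal O(p)$. Time dependence of a linear operator already forces this leading term, and nonlinearity does not increase it.

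Three questions remain open. The first is the exact value of $s_*(p)$. The second is whether stable schemes with many explicit stages can approach the smaller bound $q^2/4$ in Theorem 3.3. The third is the design of practical schemes of orders four to six, with small coefficients and error constants. Definition 1.1 gives the equations to be solved, and Theorem 3.3 gives the number of stages at which such a search should begin.

## Appendix A. L-Stable Approximations with a Single Pole

**Lemma A.1.** *For every $q$ there is an L-stable function $R(z)=P(z)/(1-\gamma z)^\nu=e^z+\mathcal O(z^{q+1})$, with $P$ real, $0<\gamma\le1$ and $\nu=\mathcal O(q)$.*

*Proof.* Let $k=\lfloor q/2\rfloor+1$, $N=50^3k$, $\gamma=1/(2N)$ and $\omega=\gamma z/(1-\gamma z)$. Write $e^z=(1+2\omega)^NH(\omega)$. Then

$$
\log H(\omega)=N\Big(\frac{2\omega}{1+\omega}-\log(1+2\omega)\Big)=N\sum_{j\ge3}(-1)^{j}\Big(\frac{2^j}{j}-2\Big)\omega^j .
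$$

For $|\omega|\le1/50$, this has modulus at most $N|\omega|^3\le k$. By Cauchy's estimate, the Taylor coefficients of $H$ satisfy $|H_j|\le e^k50^j$.

Define $R=P_1P_2$, where

$$
P_1=\sum_{j<2k}H_j\omega^j,\qquad P_2=\sum_{j<k}\binom Nj(-\omega^2)^j(1+\omega)^{2(N-j)} .
$$

The factor $P_2$ is a maximally flat filter in the sense of Herrmann [11]. The full binomial sum equals $(1+2\omega)^N$, so $R=e^z+\mathcal O(z^{2k})$. As a polynomial in $\omega$, $R$ has degree at most $\nu=2N+2k-1$. It vanishes at $\omega=-1$, which corresponds to $z=\infty$. It remains to bound $R$ on the imaginary axis.

For imaginary $z$ we have $|1+2\omega|=|H|=1$. With $x=|\omega|^2\in[0,1)$,

$$
\frac{-\omega^2}{1+2\omega}=x,\qquad \frac{(1+\omega)^2}{1+2\omega}=1-x .
$$

Hence $|P_2|=\sum_{j<k}\beta_j$, where $\beta_j=\binom Njx^j(1-x)^{N-j}$. For $j<k$,

$$
\beta_{j+k}\ge\Big(\frac{N-2k}{2k}\,x\Big)^k\beta_j=(62499\,x)^k\beta_j .
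$$

Since all the $\beta_j$ sum to one, $|P_2|\le\big(1+(62499\,x)^k\big)^{-1}$.

Now put $\theta=50|\omega|$. If $\theta\le1/2$, the tail of the Taylor series gives $|P_1|\le1+2e^k\theta^{2k}$. If $\theta\ge1/2$, then $|P_1|\le e^k\sum_{j<2k}\theta^j\le2e^k(2\theta)^{2k}$. In both cases,

$$
|P_1|\le1+(8e\theta^2)^k=1+(20000\,e\,x)^k .
$$

Since $20000\,e<62499$, we get $|R|\le1$ on the imaginary axis. The only pole is $1/\gamma>0$, so the maximum principle completes the proof. ∎
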